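\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Arf}{Arf}
\newcommand{\Bord}{\mathcal{B}ord_2^{\,r}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{C\hspace*{-1pt}\ell}
\newcommand{\half}{\tfrac12}
\newcommand{\qtr}{\tfrac14}

\begin{document}

\begin{center}\LARGE
Lifted tangent directions, $r$-spin state sums\\ and the Arf invariant
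\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Runkel and Szegedy that a Frobenius algebra with invertible window element, whose Nakayama automorphism has trivial $r$-th power, defines a state-sum topological field theory on $r$-spin surfaces. The proof works for all $r\ge0$ and in any idempotent-complete symmetric monoidal category. We attach the algebra to lifts of the tangent directions of the edges. The state sum then needs no marking, and its invariance comes down to three one-line identities in which the Nakayama automorphism does not occur. The same lifts give the combinatorial model of $r$-spin structures and show that the Clifford algebra yields the Arf invariant.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsubsection*{Field theories on $r$-spin surfaces}

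The tangent directions at a point of an oriented surface form a circle. For each $r\in\Zb_{\ge0}$ this circle has a connected cover with deck group $\Zb_r=\Zb/r\Zb$, and an $r$-spin structure is a continuous family of such covers. It lets one count the turns of a moving tangent vector modulo $r$. The values $r=0,1,2$ give framed, oriented and spin surfaces.

An $r$-spin topological field theory (TFT) is a symmetric monoidal functor from the category $\Bord$ of $r$-spin bordisms to a symmetric monoidal category $\Sc$. Runkel and Szegedy \cite{RS} construct such functors by state sums, and show that one of them computes the Arf invariant. We give direct proofs of both results. Throughout, $r\ge0$ is arbitrary, and our only assumption on $\Sc$ is that idempotents split.

\subsubsection*{Edge indices as angles}

In \cite{RS} an $r$-spin surface is cut into polygons and described by a marking. This consists of a first side for each polygon and of an orientation and an index in $\Zb_r$ for each edge. The geometric meaning of a marking is fixed by subdividing twice, adding triangles along the boundary, and applying the model for triangulated surfaces from Novak's thesis \cite{No}.

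We start from the $r$-spin structure instead, and lift the tangent direction of the boundary of each polygon to the cover. An inner edge receives one lift from either side, and its index records the angle between the two. The one geometric fact we need about these lifts is that the tangent makes one full turn on its way around a polygon. The classification of $r$-spin structures by indices (Theorem~\ref{thm:model}) and the formula for holonomies (Proposition~\ref{prop:hol}) follow by adding angles.

Describing spin and $r$-spin structures through tangent directions of curves goes back to \cite{Jo,HJ}. The sets of lifts which we attach to faces and edges are, on the dual graph, the torsors in the structured graphs of Dyckerhoff and Kapranov \cite{DK}. A dictionary between structured graphs and markings is given in \cite{SS}.

\subsubsection*{State sums}

The main result is the following statement, which is \cite[Thms.\,1.2 and 3.8]{RS}. The notation is explained in Section~\ref{sec:tft}.

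\begin{theorem}\label{thm:tft}
Suppose that the Frobenius algebra $A\in\Sc$ has invertible window element and that its Nakayama automorphism satisfies $N^r=\id$. Then the state sum of $A$ on an $r$-spin bordism does not depend on the decomposition, on the marking, or on where the vertex factors are inserted. It gives a symmetric monoidal functor
\[
\Zc_A:\Bord\longrightarrow\Sc
\]
which sends the circle labelled $\lambda\in\Zb_r$ to the image $Z_\lambda$ of the idempotent $P_\lambda$ in \eqref{eq:P}.
\end{theorem}

The proof in \cite{RS} reduces this to the corresponding theorem for triangulations in \cite{No}. That theorem, like its predecessor \cite{NR} for $r=2$, requires working out how markings change under Pachner moves. One can also obtain $r$-spin TFTs from Frobenius algebras through a presentation of the bordism category \cite{SS}, which builds on the model of \cite{RS}, or through the $r$-spin cobordism hypothesis \cite{CS}.

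Our proof needs none of these results. We let a full turn of a lift act on $A$ by $N$, much as curls act in the spin models of \cite{BT}. The morphisms attached to a face and to an edge are then independent of all choices (Lemma~\ref{lem:local}). Hence, when we add an edge or a vertex, we may compute in lifts for which no power of $N$ appears, and the computation takes one line. Two decompositions are compared by drawing one on top of the other. The $r$-spin structure stays fixed throughout, so we never have to decide whether two markings describe the same structure.

The steps by which we refine a decomposition are familiar cell moves \cite{Oe,Ki}, but we need no theorem about them. The three identities, and the use of the cylinder as an idempotent, are those of oriented state sums \cite{FHK,LP}. Our contribution is to show that, with lifts in place of markings, this oriented argument proves the $r$-spin theorem.

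\subsubsection*{The Arf invariant}

Let $r$ be even, and let $\Cl=k\oplus k\theta$ be the Clifford algebra on one odd generator over a field $k$ with $\operatorname{char}k\neq2$. We recover \cite[Thms.\,1.3 and 4.6]{RS}:

\begin{theorem}\label{thm:arf}
If $\Sigma$ is a connected $r$-spin bordism of genus $g\ge0$ from $(\lambda_1,\dots,\lambda_b)$, $b\ge0$, to the empty set, then
\[
\Zc_{\Cl}(\Sigma)(\theta^{\lambda_1}\otimes\dots\otimes\theta^{\lambda_b})=2^{1-g}(-1)^{\Arf(\Sigma)}\ .
\]
\end{theorem}

As in \cite{RS}, we evaluate the state sum on a single polygon, and the algebraic part of this calculation is theirs. The holonomies, which are found there by following curves through a triangulation, can now be read off from the polygon. For the case $r=2$ see also \cite{MS,BT}.

\subsubsection*{Plan of the paper}

Section~\ref{sec:comb} introduces lifts and relates them to edge indices. Theorem~\ref{thm:tft} is proved in Section~\ref{sec:tft} and Theorem~\ref{thm:arf} in Section~\ref{sec:arf}. Appendix~\ref{app} contains two short proofs postponed from Section~\ref{sec:comb}. We take for granted only covering space theory, Hopf's Umlaufsatz, and elementary surface topology (transversality of curves, cutting a disc along an arc, and the standard polygon of a compact surface).

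\section{Polygons in \texorpdfstring{$r$}{r}-spin surfaces}\label{sec:comb}

In this section we fix conventions for $r$-spin bordisms and lift the boundaries of polygons. The construction of the TFT uses only Sections~\ref{sec:rspin} and~\ref{sec:dec}. Sections~\ref{sec:indices} and~\ref{sec:hol} serve to identify it with the state sum of \cite{RS} and to evaluate it.

\subsection{\texorpdfstring{$r$}{r}-spin bordisms}\label{sec:rspin}

Surfaces are smooth and oriented. \textsl{Angles are measured in full turns}, so a right angle is $\qtr$. Let $S\Sigma\to\Sigma$ be the circle bundle of tangent directions of a surface $\Sigma$.

\begin{definition}
An \textsl{$r$-spin structure} on $\Sigma$ is a principal $\Zb_r$-bundle $\widetilde S\Sigma\to S\Sigma$ whose monodromy along each counterclockwise fibre of $S\Sigma$ is $1\in\Zb_r$.
\end{definition}

This is equivalent to the definition by covers of the oriented frame bundle used in \cite{RS}, since sending a frame to the direction of its first vector is a bundle map with contractible fibres.

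For $x\in\widetilde S\Sigma$ and $\alpha\in\Rb$, let $x+\alpha$ be the result of turning $x$ counterclockwise through the angle $\alpha$. For integer $\alpha$ this is the action of $\Zb_r$. Angles refer to an auxiliary metric, but the state sum will only involve turning in a prescribed sense until a prescribed direction is reached, and this does not depend on the metric.

Fix an integer representative of each $\lambda\in\Zb_r$. Let $\Cb^\lambda$ be $\Cb^\times$ with the $r$-spin structure $\Cb^\times\times\Rb/r\Zb$, where $(z,\phi)$ lies over the direction of $z^\lambda e^{2\pi i\phi}$ at $z$. The objects of $\Bord$ are finite families of labels in $\Zb_r$. A bordism is a compact $r$-spin surface whose boundary components are indexed by the members of the source (\textsl{ingoing}) and of the target (\textsl{outgoing}). A collar of a component labelled $\lambda$ is identified, as an $r$-spin surface, with a collar of the unit circle in $\{|z|\ge1\}\subset\Cb^\lambda$ if it is ingoing, and in $\{|z|\le1\}\subset\Cb^\lambda$ if it is outgoing. Morphisms are bordisms up to $r$-spin diffeomorphisms which preserve the indexing and the germs of these parametrisations. Composition is gluing and the tensor product is disjoint union. The identity of $\lambda$ is the annulus
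\[
I_\lambda=\{1\le|z|\le2\}\subset\Cb^\lambda\ ,
\]
parametrised by the identity at the inner circle and by $(z,\phi)\mapsto(2z,\phi)$ at the outer one.

A \textsl{lift} of an immersed curve $\gamma:[0,1]\to\Sigma$ is a continuous lift $\ell$ of its tangent direction to $\widetilde S\Sigma$. The lifts of $\gamma$ form a $\Zb_r$-torsor. We write $\bar\gamma$ for the reversed curve and regard $\ell\pm\half$, run backwards, as lifts of $\bar\gamma$. If $\gamma$ closes up smoothly, its \textsl{holonomy} $\zeta(\gamma)\in\Zb_r$ is defined by $\ell(1)=\ell(0)+\zeta(\gamma)$.

On a boundary component labelled $\lambda$ we call $z=1$ the \textsl{base point}, and we denote the clockwise loop $t\mapsto e^{-2\pi it}$ by $\omega$. The surface lies to the left of $\omega$ on ingoing components and to the right on outgoing ones. The parametrisation provides a \textsl{reference lift} of $\omega$,
\begin{equation}\label{eq:w}
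w(t)=\bigl(e^{-2\pi it},\,-\qtr+(\lambda-1)t\bigr)\ ,\qquad\text{with}\qquad w(1)=w(0)+\lambda-1\ .
\end{equation}

\subsection{Decompositions and lifts of faces}\label{sec:dec}

A \textsl{decomposition} of a bordism $\Sigma$ is a finite embedded graph which contains $\partial\Sigma$ and cuts $\Sigma$ into polygons, called \textsl{faces}. Edges are smooth, and the ends of edges at a vertex have distinct directions. Loops, univalent vertices and $1$-gons are allowed. Each boundary component consists of its base point and one edge. These are the PLCW decompositions of \cite{Ki,RS}, drawn with smooth edges. Every bordism has one, for instance the standard polygons recalled in Section~\ref{sec:arfinv}.

A \textsl{side} of a face is an oriented edge with that face on its left. Both orientations of an inner edge are sides, and so is one orientation of a boundary edge. Let $\sigma,\sigma'$ be consecutive sides of a face, meeting in a corner of interior angle $\alpha\in(0,1]$. We say that a lift $\ell'$ of $\sigma'$ \textsl{follows} a lift $\ell$ of $\sigma$ if, at this corner,
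\begin{equation}\label{eq:follow}
\ell'=\ell+\half-\alpha\ .
\end{equation}
In words: make a counterclockwise half turn, then sweep clockwise through the corner. A \textsl{lift of a face} is a counterclockwise numbering $\sigma_1,\dots,\sigma_n$ of its sides together with lifts $\ell_1,\dots,\ell_n$, each following the previous one. It is determined by a free choice of $\sigma_1$ and $\ell_1$.

\begin{lemma}\label{lem:turn}
The lift of $\sigma_1$ which follows $\ell_n$ is $\ell_1+1$.
\end{lemma}

\begin{proof}
Push the boundary of the polygon slightly into its interior and round the corners. The resulting simple closed curve turns through $\half-\alpha$ at a corner of angle $\alpha$, so we must show that its holonomy is $1$. The open face is diffeomorphic to the plane, where all $r$-spin structures are trivial. There the holonomy is the rotation number of the tangent modulo $r$. By the Umlaufsatz \cite{Ho}, a counterclockwise simple closed plane curve has rotation number $1$.
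\end{proof}

We will refine decompositions by the following steps:
\begin{itemize}
\item[(a)] insert a vertex into an inner edge;
\item[(b)] draw an edge from a corner of a face to a new vertex inside that face;
\item[(c)] draw an edge across a face between two of its corners, which may coincide.
\end{itemize}

\begin{lemma}\label{lem:overlay}
Let $K,K'$ be decompositions of $\Sigma$. After moving $K'$ by an isotopy of $\Sigma$ which fixes $\partial\Sigma$ pointwise, there is a decomposition which arises from each of $K$ and $K'$ by finitely many steps {\rm(a)--(c)}.
\end{lemma}

This decomposition is essentially the union of the two graphs; see Appendix~\ref{app:overlay}.

\subsection{Edge indices}\label{sec:indices}

Choose a lift of every face, so that every side $\sigma$ has a lift $\ell_\sigma$. For the oriented edges which are not sides, put $\ell_\omega=w$ on outgoing components and $\ell_{\bar\omega}=w-\half$ on ingoing ones. The \textsl{index} $s_\sigma\in\Zb_r$ of an oriented edge $\sigma$ is defined by
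\begin{equation}\label{eq:index}
\ell_{\bar\sigma}=\ell_\sigma+\half+s_\sigma\ .
\end{equation}
Then $s_{\bar\sigma}=-1-s_\sigma$. A \textsl{marking} consists of a first side for each face and a family of indices with this property. Equivalently, as in \cite{RS}, one may orient each edge and record only one of its two indices.

For a vertex $v$, let $n_v$ be the number of oriented edges starting at $v$, and let $d_v$ be the number of first sides among them. Put $R_v=0$ for an inner vertex. On a boundary component labelled $\lambda$, put $R_v=\lambda-1$ if it is ingoing and $R_v=1-\lambda$ if it is outgoing. A marking is \textsl{admissible} if
\begin{equation}\label{eq:adm}
\sum_{\sigma\text{ starts at }v}s_\sigma=d_v-n_v+1-R_v\qquad\text{for every vertex }v\ .
\end{equation}

The marking depends on the lifts of the faces in two ways. Subtracting $m\in\Zb_r$ from the lift of a face adds $m$ to $s_\sigma$ and $-m$ to $s_{\bar\sigma}$ for each of its sides $\sigma$. Starting from $\sigma_2$ instead of $\sigma_1$ subtracts $1$ from $s_{\sigma_1}$ and adds $1$ to $s_{\bar\sigma_1}$, by Lemma~\ref{lem:turn}. Call two markings \textsl{equivalent} if they are related by such changes. The next statement is the combinatorial model of \cite[Thm.\,2.13]{RS}. We prove it in Appendix~\ref{app:model}.

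\begin{theorem}\label{thm:model}
Fix a decomposition of a compact surface with parametrised and labelled boundary. Then \eqref{eq:index} gives a bijection between admissible markings and isomorphism classes of $r$-spin structures equipped with an $r$-spin boundary parametrisation and a lift of every face. Forgetting the lifts of the faces corresponds to passing to equivalence classes of markings.
\end{theorem}

\subsection{Holonomies of curves}\label{sec:hol}

By an \textsl{arc} we mean a smooth embedded path in a polygon from an interior point of a side $\sigma_i$ to an interior point of another side $\sigma_j$, perpendicular to both and otherwise disjoint from the boundary. Put $\delta=0$ if $i<j$ and $\delta=1$ if $i>j$.

\begin{proposition}\label{prop:hol}
\begin{enumerate}
\item The lift of an arc which starts at $\ell_i+\qtr$ ends at $\ell_j-\qtr+\delta$.
\item If the edges cut a closed curve $\gamma$ into arcs, then $\zeta(\gamma)=\sum(s_\sigma+\delta)$. The sum is over the arcs, and $\sigma$ is the side on which the arc starts.
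\end{enumerate}
\end{proposition}

\begin{proof}
Let $i<j$, and consider the part of the polygon to the right of the arc. Its sides run from $\sigma_i$ to $\sigma_j$ and return along the reversed arc. By Lemma~\ref{lem:turn} for this smaller polygon, the reversed arc has a lift from $\ell_j+\qtr$ to $\ell_i+1-\qtr$. Subtracting $\half$ gives Part~1. If $i>j$, renumber the sides starting from $\sigma_i$, which replaces $\ell_j$ by $\ell_j+1$. Part~2 follows because \eqref{eq:index} reads $\ell_{\bar\sigma}-\qtr=\ell_\sigma+\qtr+s_\sigma$.
\end{proof}

\begin{remark}
Part~2 is the formula of \cite[Prop.\,2.15]{RS} for closed curves. Holonomies determine an $r$-spin structure up to isomorphism, so a marking describes the same $r$-spin structure here as it does there. The index of a boundary edge involves a convention, namely the choice of a reference lift. We have made this choice so that the boundary terms of the state sum are those of \cite{RS}; see \eqref{eq:marked}.
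\end{remark}

\section{State sums without markings}\label{sec:tft}

In this section we prove Theorem~\ref{thm:tft}. We collect the algebraic identities we need, define the state sum, show that it does not depend on the decomposition, and then glue.

\subsection{Frobenius algebras}\label{sec:alg}

Let $(A,\mu,\eta,\Delta,\eps)$ be a Frobenius algebra in $\Sc$, and let $\Ib$ be the tensor unit. We write the copairing $\Delta\circ\eta$ as $p\otimes\bar p$, and a second copy of it as $q\otimes\bar q$. A formula in which each variable and each symbol of a copairing occurs once stands for a morphism in $\Sc$: insert the copairings, use the symmetry to put the tensor factors in the order written, and apply the operations shown. In super vector spaces this includes the usual signs. The Frobenius and counit axioms give
\begin{align}
ap\otimes\bar p&=\Delta(a)=p\otimes\bar pa\ ,\label{eq:slide}\\
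\eps(ap)\,\bar p&=a=p\,\eps(\bar pa)\ .\label{eq:snake}
\end{align}
The \textsl{window element} is $\tau=p\bar p$, and it is central by \eqref{eq:slide}. The \textsl{Nakayama automorphism} is $N(a)=p\,\eps(a\bar p)$. The following facts are standard.

\begin{lemma}\label{lem:N}
The morphism $N$ is invertible and preserves $\mu$, $\eta$, $\eps$, $p\otimes\bar p$ and $\tau$. Moreover,
\begin{equation}\label{eq:N}
\eps(ab)=\eps(b\,Na)\ ,\qquad \bar p\otimes p=p\otimes N\bar p\ .
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:snake}. That equation also shows that the pairing $\eps\circ\mu$ is non-degenerate, so identities may be tested against it. Applying $\eps(a\,\cdot\,)$ to the first factor on either side of the second identity gives $Na$, which proves it. Using it twice gives $p\otimes\bar p=N\bar p\otimes p=Np\otimes N\bar p$. Next,
\[
\eps(c\,N(ab))=\eps(abc)=\eps(bc\,Na)=\eps(c\,Na\,Nb)\ ,
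\]
so $N$ preserves $\mu$, and hence $\tau$. Putting $a=1$ or $b=1$ in \eqref{eq:N} shows that it preserves $\eta$ and $\eps$. Finally, $M(a)=\eps(pa)\bar p$ satisfies $\eps(M(a)\,b)=\eps(ba)$ and is therefore inverse to $N$.
\end{proof}

From now on $\tau$ is invertible and $N^r=\id$. For $\lambda\in\Zb_r$ set
\begin{equation}\label{eq:P}
P_\lambda(a)=\tau^{-1}\,p\,a\,N^\lambda(\bar p)\ .
\end{equation}
By Lemma~\ref{lem:N} this equals $\tau^{-1}N^{1-\lambda}(\bar p)\,a\,p$, which is the form used in \cite{RS}. We will see in Section~\ref{sec:functor} that $P_\lambda$ is idempotent.

\subsection{Definition of the state sum}\label{sec:def}

Let $K$ be a decomposition of an $r$-spin bordism $\Sigma$. To each oriented edge $\sigma$ we attach a copy $A_\sigma$ of $A$, with one isomorphism for each lift $\ell$ of $\sigma$,
\[
j_\ell:A_\sigma\to A\ ,\qquad\text{such that}\qquad j_{\ell+1}=N\circ j_\ell\ .
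\]
This is possible because $N^r=\id$, and it determines $A_\sigma$ up to unique isomorphism. To \textsl{read $A_\sigma$ in the lift $\ell$} means to identify it with $A$ by $j_\ell$.

For a face $f$ with lift $\ell_1,\dots,\ell_n$, and for an edge $e$ with an orientation $\sigma$ and a lift $\ell$ of $\sigma$, define
\begin{align*}
F_f&:A_{\sigma_1}\otimes\dots\otimes A_{\sigma_n}\to\Ib&&\text{as }\ \eps(a_1\cdots a_n)\ \text{ when read in }\ell_1,\dots,\ell_n\ ,\\
C_e&:\Ib\to A_\sigma\otimes A_{\bar\sigma}&&\text{as }\ p\otimes\bar p\ \text{ when read in }\ell,\ \ell-\half\ .
\end{align*}
Since all tensor factors carry labels, we suppress the symmetries which reorder them.

\begin{lemma}\label{lem:local}
$F_f$ depends only on $f$, and $C_e$ depends only on $e$.
\end{lemma}

\begin{proof}
Adding $1$ to all the lifts involved changes nothing, since $N$ preserves $\mu$, $\eps$ and $p\otimes\bar p$. If we start the face at $\sigma_2$, we may use the lifts $\ell_2,\dots,\ell_n,\ell_1+1$ by Lemma~\ref{lem:turn}. We then get $\eps(a_2\cdots a_n\,Na_1)$, which equals $\eps(a_1\cdots a_n)$ by \eqref{eq:N}. Read in $\ell,\ell+\half$, the morphism $C_e$ is $p\otimes N\bar p=\bar p\otimes p$. This is what the definition gives for the orientation $\bar\sigma$ with its lift $\ell+\half$.
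\end{proof}

As $N\tau=\tau$, multiplication by $\tau^{-1}$ is well defined on each $A_\sigma$. Let $Y$ be the endomorphism of $\bigotimes_{\text{sides}}A_\sigma$ which, for each vertex not on an outgoing component, multiplies one adjacent side by $\tau^{-1}$. The \textsl{state sum} is the composite
\begin{equation}\label{eq:L}
\Lc(\Sigma,K):\ \bigotimes_{\text{in}}A_\omega
\xrightarrow{\ \id\otimes\bigotimes_eC_e\ }
\bigotimes_{\text{sides}}A_\sigma\otimes\bigotimes_{\text{out}}A_\omega
\xrightarrow{\ ((\bigotimes_fF_f)\circ Y)\otimes\id\ }
\bigotimes_{\text{out}}A_\omega\ ,
\end{equation}
where $e$ runs over the inner and the outgoing edges. Source and target are read in the reference lifts $w$, so they are tensor powers of $A$. A factor $\tau^{-1}$ can be moved between the arguments of $F_f$ because it is central, and between the two factors of $C_e$ by \eqref{eq:slide}. Hence its position within a connected component of $\Sigma$ does not matter.

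To express \eqref{eq:L} through a marking, choose lifts of the faces and read each side $\sigma$ in $\ell_\sigma$. By \eqref{eq:index} we have $\ell_{\bar\sigma}=(\ell_\sigma-\half)+s_\sigma+1$, and $\ell_\omega=w-s_\omega-1$ on an ingoing component. So a face, an inner or outgoing edge, and an ingoing edge contribute, respectively,
\begin{equation}\label{eq:marked}
\eps(a_1\cdots a_n)\ ,\qquad p\otimes N^{s_\sigma+1}\bar p\ ,\qquad N^{-s_\omega-1}\ .
\end{equation}
This is the definition of the morphism $\Lc$ in \cite[Sec.\,3.3]{RS}, with ingoing edges oriented as $\omega$. By Theorem~\ref{thm:model}, every admissible marking of $K$ which represents $\Sigma$ arises from lifts of the faces. All these markings therefore give the same morphism, namely \eqref{eq:L}.

\subsection{Independence of the decomposition}

\begin{proposition}\label{prop:inv}
$\Lc(\Sigma):=\Lc(\Sigma,K)$ does not depend on $K$.
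\end{proposition}

\begin{proof}
During an isotopy fixing $\partial\Sigma$, lifts of the faces can be carried along continuously. The indices are then constant, and so is the state sum by \eqref{eq:marked}. By Lemma~\ref{lem:overlay} it remains to treat the steps (a)--(c). By Lemma~\ref{lem:local} we may compute each $F_f$ and $C_e$ in any lift we like.

\smallskip\noindent\textsl{Step (a).}
Let $\sigma$ be cut into $\sigma'$ and $\sigma''$. A lift of $\sigma$ restricts to lifts of $\sigma'$ and $\sigma''$, and the second follows the first. Since $N$ preserves $\mu$, the product $A_{\sigma'}\otimes A_{\sigma''}\to A_\sigma$ is the same in every lift of $\sigma$. The same holds for $A_{\bar\sigma''}\otimes A_{\bar\sigma'}\to A_{\bar\sigma}$. The new face morphisms are the old ones composed with these two products. Read in $\ell,\ell-\half$, the two new edges and the new vertex thus contribute
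\[
\tau^{-1}pq\otimes\bar q\bar p=\tau^{-1}q\otimes\bar qp\bar p=q\otimes\bar q
\]
to $A_\sigma\otimes A_{\bar\sigma}$, by \eqref{eq:slide}. This is the contribution of the old edge.

\smallskip
For the other two steps, suppose that a new edge $\kappa$ starts in the corner between $\sigma$ and $\sigma'$ and splits its angle as $\alpha_1+\alpha_2$. Let $\ell'$ follow $\ell$ at the old corner, and let $\ell_\kappa=\ell+\half-\alpha_1$ be the lift of $\kappa$ which follows $\ell$. Then $(\ell_\kappa-\half)+\half-\alpha_2=\ell'$, that is,
\begin{equation}\label{eq:split}
\ell'\ \text{ follows the lift }\ \ell_\kappa-\half\ \text{ of }\bar\kappa\ .
\end{equation}
In the lifts $\ell_\kappa,\ell_\kappa-\half$ the new edge contributes $p\otimes\bar p$.

\smallskip\noindent\textsl{Step (b).}
Number the sides so that the new face is $\sigma_1,\dots,\sigma_n,\kappa,\bar\kappa$. The angle at the new vertex is $1$, so $\ell_1,\dots,\ell_n,\ell_\kappa,\ell_\kappa-\half$ is a lift of this face. Together with the new edge and vertex it contributes
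\[
\eps(a_1\cdots a_n\,p\bar p\,\tau^{-1})=\eps(a_1\cdots a_n)\ .
\]

\smallskip\noindent\textsl{Step (c).}
Number the sides and orient $\kappa$ so that the new faces are $\sigma_1,\dots,\sigma_i,\kappa$ and $\bar\kappa,\sigma_{i+1},\dots,\sigma_n$, with $1\le i\le n$. They have the lifts $\ell_1,\dots,\ell_i,\ell_\kappa$ and $\ell_\kappa-\half,\ell_{i+1},\dots,\ell_n$. For $i<n$ this holds by \eqref{eq:split}. If $i=n$, both ends of $\kappa$ lie in one corner and the second face is a $1$-gon, so there is nothing to check. By \eqref{eq:snake}, the two faces and the new edge contribute
\[
\eps(a_1\cdots a_i\,p)\;\eps(\bar p\,a_{i+1}\cdots a_n)=\eps(a_1\cdots a_n)\ .\qedhere
\]
\end{proof}

\subsection{Gluing and the cylinder}\label{sec:functor}

\begin{lemma}\label{lem:cyl}
$\Lc(I_\lambda)=P_\lambda$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'$ be the inner and outer boundary loops, and cut $I_\lambda$ along the segment $\kappa$ from $2$ to $1$. This leaves one face with four right angles and sides $\kappa,\omega,\bar\kappa,\bar\omega'$. By \eqref{eq:w} and \eqref{eq:follow}, a lift of this face is given by
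\[
\phi=-\half\ \text{ on }\kappa\ ,\qquad w\ \text{ on }\omega\ ,\qquad \phi=\lambda-1\ \text{ on }\bar\kappa\ ,\qquad w+\half\ \text{ on }\bar\omega'\ .
\]
In these lifts the segment contributes $p\otimes N^\lambda\bar p$ and the outer circle contributes $q\otimes\bar q$. There is one factor $\tau^{-1}$. Hence $\Lc(I_\lambda)(a)=\eps\bigl(\tau^{-1}p\,a\,N^\lambda(\bar p)\,q\bigr)\,\bar q=P_\lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tft}]
Independence of the choices was shown in Section~\ref{sec:def} and Proposition~\ref{prop:inv}. An equivalence of bordisms transports decompositions and lifts, and it preserves the reference lifts. So $\Lc$ is well defined on morphisms of $\Bord$. By \eqref{eq:L} it takes disjoint unions to tensor products, and it takes a re-indexing of boundary components to the corresponding permutation of tensor factors.

Decompositions of composable bordisms $\Sigma$ and $\Xi$ combine to a decomposition of $\Xi\circ\Sigma$. On each glued circle the two reference lifts agree. The edge of this circle receives exactly one morphism $C_e$, from $\Sigma$, and its vertex receives exactly one factor $\tau^{-1}$, from $\Xi$. Therefore
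\begin{equation}\label{eq:glue}
\Lc(\Xi\circ\Sigma)=\Lc(\Xi)\circ\Lc(\Sigma)\ .
\end{equation}

Since $I_\lambda$ is an identity, \eqref{eq:glue} and Lemma~\ref{lem:cyl} show that $P_\lambda$ is idempotent, and that $\Lc(\Sigma)$ is unchanged by composition with $\bigotimes P_\lambda$ on either side. Choose $\pi_\lambda:A\to Z_\lambda$ and $\iota_\lambda:Z_\lambda\to A$ with $\iota_\lambda\pi_\lambda=P_\lambda$ and $\pi_\lambda\iota_\lambda=\id$, and set
\[
\Zc_A\bigl((\lambda_x)_{x\in X}\bigr)=\bigotimes_{x\in X}Z_{\lambda_x}\ ,\qquad
\Zc_A(\Sigma)=\Bigl(\bigotimes_{\text{out}}\pi_\lambda\Bigr)\circ\Lc(\Sigma)\circ\Bigl(\bigotimes_{\text{in}}\iota_\lambda\Bigr)\ .
\]
The idempotents in the middle of $\Zc_A(\Xi)\circ\Zc_A(\Sigma)$ can be dropped, so $\Zc_A$ preserves composition. It preserves identities because $\pi_\lambda P_\lambda\iota_\lambda=\id$, and it is monoidal because $\Lc$ is. It is symmetric because the symmetries of $\Bord$ are unions of annuli $I_\lambda$ with re-indexed boundary.
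\end{proof}

\section{The Clifford algebra and the Arf invariant}\label{sec:arf}

In this section $r$ is even and $\Sc$ is the category of super vector spaces over a field $k$ with $\operatorname{char}k\ne2$. We compute the contributions of a boundary component and of a handle for the Clifford algebra, and then prove Theorem~\ref{thm:arf}.

\subsection{The Clifford algebra}

Let $\Cl=k\oplus k\theta$ with $\theta$ odd and $\theta^2=1$. It is a Frobenius algebra with
\[
\eps(1)=2\ ,\qquad\eps(\theta)=0\ ,\qquad p\otimes\bar p=\half(1\otimes1+\theta\otimes\theta)\ .
\]
Here $\tau=1$ and $N\theta=-\half\theta\,\eps(\theta^2)=-\theta$. Thus $N^r=\id$ and Theorem~\ref{thm:tft} applies. For $s,t\in\Zb_r$ put $h(s,t)=p\,q\,N^{s}(\bar p)\,N^{t}(\bar q)$.

\begin{lemma}\label{lem:cl}
We have $Z_\lambda=k\theta^\lambda$ and $h(s,t)=\half(-1)^{st}$.
\end{lemma}

\begin{proof}
Exchanging $\theta^m$ and $\theta^n$ gives the sign $(-1)^{mn}$. Hence
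\[
P_\lambda(\theta^m)=\frac12\sum_{n=0}^1(-1)^{mn+\lambda n}\,\theta^m\ ,\qquad
h(s,t)=\frac14\sum_{m,n=0}^1(-1)^{mn+sm+tn}\ .
\]
In the first formula the sum over $n$ is $2$ if $m\equiv\lambda$ modulo $2$, and $0$ otherwise. In the second it singles out $m\equiv t$ in the same way.
\end{proof}

\subsection{The Arf invariant of an \texorpdfstring{$r$}{r}-spin surface}\label{sec:arfinv}

Let $\Sigma$ be as in Theorem~\ref{thm:arf}, with boundary loops $\omega_j$ and reference lifts $w_j$. The sphere has a decomposition with one edge, two vertices and one face. If $g+b\ge1$, we use the standard decomposition with one inner vertex and one face, whose sides in counterclockwise order are
\begin{equation}\label{eq:polygon}
\xi_1,\rho_1,\bar\xi_1,\bar\rho_1,\ \dots,\ \xi_g,\rho_g,\bar\xi_g,\bar\rho_g,\quad
\kappa_1,\omega_1,\bar\kappa_1,\ \dots,\ \kappa_b,\omega_b,\bar\kappa_b\ .
\end{equation}
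An arc from the midpoint of $\xi_i$ to that of $\bar\xi_i$ gives a closed curve $a_i$. In the same way $\rho_i$ gives a closed curve $b_i$, and $\kappa_j$ gives a closed curve $\partial_j$ parallel to the $j$-th boundary component.

For $j<b$ let $c_j$ be the following curve, with its two corners rounded. It runs along $\omega_b$ from the base point to the midpoint, turns left, crosses the polygon along an arc to the midpoint of $\omega_j$, turns left again, and runs along $\omega_j$ to the base point. Its holonomy is defined by the reference lifts: the lift of $c_j$ which starts at $w_b(0)$ ends at $w_j(0)+\zeta(c_j)$.

\begin{definition}[\cite{Ra,GG}, in the form of {\cite[Def.\,4.5]{RS}}]
The \textsl{Arf invariant} of $\Sigma$ is
\[
\Arf(\Sigma)=\sum_{i=1}^g(\zeta(a_i)+1)(\zeta(b_i)+1)+\sum_{j=1}^{b-1}(\zeta(c_j)+1)(\zeta(\partial_j)+1)\ \in\Zb_2\ .
\]
\end{definition}

Reversing a closed curve changes the sign of its holonomy, and an extra circuit of $c_j$ around $\omega_j$ changes $\zeta(c_j)$ by $\pm\zeta(\partial_j)$. Neither affects the sum modulo $2$.

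\begin{proof}[Proof of Theorem~\ref{thm:arf}]
For the sphere the state sum is $\eps(\tau^{-2}p\bar p)=2$, as claimed. Otherwise choose a lift of the face \eqref{eq:polygon} and write $\ell_{\omega_j}=w_j+m_j$ with $m_j\in\Zb_r$. At the $j$-th base point and at the inner vertex, \eqref{eq:adm} reads
\[
-2-s_{\kappa_j}=-2-(\lambda_j-1)\ ,\qquad -2g+\sum_js_{\kappa_j}=2-4g-b\ .
\]
Hence $s_{\kappa_j}=\lambda_j-1$, and $\sum_j\lambda_j=2-2g$ is even. Part~2 of Proposition~\ref{prop:hol} gives
\[
\zeta(a_i)=s_{\xi_i}\ ,\qquad\zeta(b_i)=s_{\rho_i}\ ,\qquad\zeta(\partial_j)=\lambda_j-1\ .
\]
By Part~1, the lift of $c_j$ which begins as $\ell_{\omega_b}$ finishes as $\ell_{\omega_j}+1$. By \eqref{eq:w} this means that $\zeta(c_j)=m_j-m_b+\lambda_j$. As $\lambda_j(\lambda_j+1)$ and $\sum_j\lambda_j$ are even, we obtain
\begin{equation}\label{eq:arf}
\Arf(\Sigma)=\sum_{i=1}^g(s_{\xi_i}+1)(s_{\rho_i}+1)+\sum_{j=1}^bm_j\lambda_j\ .
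\end{equation}

On the other hand, inserting \eqref{eq:marked} along \eqref{eq:polygon} gives
\[
\Lc(\Sigma)(x_1\otimes\dots\otimes x_b)=\eps\Bigl(\tau^{-1}\prod_{i=1}^gh(s_{\xi_i}+1,\,s_{\rho_i}+1)\ \prod_{j=1}^bP_{\lambda_j}(N^{m_j}x_j)\Bigr)\ ,
\]
where $P_{\lambda_j}$ comes from the edge $\kappa_j$ and the $j$-th base point. Put $x_j=\theta^{\lambda_j}$, so that $N^{m_j}x_j=(-1)^{m_j\lambda_j}x_j$. By Lemma~\ref{lem:cl} and \eqref{eq:arf}, the right hand side is
\[
2^{-g}(-1)^{\Arf(\Sigma)}\,\eps(\theta^{\lambda_1+\dots+\lambda_b})=2^{1-g}(-1)^{\Arf(\Sigma)}\ .\qedhere
\]
\end{proof}

The morphism $\Zc_{\Cl}(\Sigma)$ depends only on the equivalence class of $\Sigma$, and $1\ne-1$ in $k$. As observed in \cite{RS}, this reproves the following result of \cite{Ra,GG}.

\begin{corollary}
$\Arf(\Sigma)$ does not depend on the choice of the polygon \eqref{eq:polygon}, and it is preserved by the action of the mapping class group on $r$-spin structures.
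\end{corollary}

\appendix

\section{Superimposing graphs and gluing polygons}\label{app}

\subsection{Proof of Lemma~\ref{lem:overlay}}\label{app:overlay}

We may assume that $\Sigma$ is connected. Then the graphs $K$ and $K'$ are connected too, because their faces are polygons.

Take half-plane coordinates $(x,y)$, $y\ge0$, at each base point. A small shear $(x,y)\mapsto(x+ty,y)$, cut off away from the base point, makes the directions of the inner edges of $K'$ at this point different from those of $K$. Near $\partial\Sigma$ the inner edges of the two graphs now meet only in base points. By transversality, after a further small isotopy supported away from $\partial\Sigma$, they meet elsewhere in finitely many transverse crossings, none of which is a vertex. Let $G$ be $K\cup K'$ with the crossings as additional vertices. If $K$ and $K'$ are disjoint, add an edge joining them, so that $G$ is connected.

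Starting from $K$, first insert by steps (a) all vertices of $G$ which lie on edges of $K$. Suppose we have reached a decomposition $H$ which is a proper subgraph of $G$. As $G$ is connected, some edge of $G$ outside $H$ has an endpoint in $H$. The interior of this edge lies in one face of $H$. If its other endpoint is not in $H$, adding it is a step (b), and the slit face is again a polygon. Otherwise it is a step (c), and the face is cut into two polygons. After finitely many steps we reach $G$. The same argument applies to $K'$.\qed

\subsection{Proof of Theorem~\ref{thm:model}}\label{app:model}

A polygon is contractible. Up to unique isomorphism, it therefore carries exactly one $r$-spin structure with a lift of a given first side. Along an edge, an identification of two $r$-spin structures is specified by the image of one lift, and this image can be chosen freely. Thus, through \eqref{eq:index}, a family of indices is the same as a way of identifying the $r$-spin polygons with each other along the inner edges, and with $\Cb^\lambda$ along the boundary edges.

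These identifications produce an $r$-spin structure with parametrised boundary circles if and only if their composite around each vertex is the identity. The parametrisation of a circle then extends uniquely to its collar. So we have to show that the condition at a vertex $v$ is \eqref{eq:adm}.

Let $\sigma_1,\dots,\sigma_n$, with $n=n_v$, be the oriented edges starting at $v$, in counterclockwise order. Let $\alpha_i$ be the angle from $\sigma_i$ to $\sigma_{i+1}$, and let $x_i$ be the initial value of $\ell_{\sigma_i}$. Put $\delta_i=1$ if $\sigma_i$ is a first side and $\delta_i=0$ otherwise. In the face between $\sigma_i$ and $\sigma_{i+1}$, the side $\sigma_i$ comes directly after $\bar\sigma_{i+1}$. So \eqref{eq:follow}, \eqref{eq:index} and Lemma~\ref{lem:turn} show that the identification across $\sigma_{i+1}$ is given at $v$ by
\begin{equation}\label{eq:around}
x_i+\delta_i=x_{i+1}+s_{\sigma_{i+1}}+1-\alpha_i\ .
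\end{equation}

At an inner vertex this holds for all $i$ modulo $n$. At a base point we start the numbering with the boundary side, so that $\sigma_n=\bar\sigma_1$, and \eqref{eq:around} holds for $i<n$. The circuit around $v$ is then closed through the fibre of $\Cb^\lambda$ over $1$. There the lift $\ell_{\sigma_1}$ ends at $x_1+R_v$ by \eqref{eq:w}, so $x_n=x_1+R_v+\half+s_{\sigma_1}$. This is \eqref{eq:around} for $i=n$, with $\alpha_n=\half$ and with $R_v$ added on the right.

In both cases $\sum_i\alpha_i=1$ and $\sum_i\delta_i=d_v$. Combining the $n$ relations, we find that the composite around $v$ is the identity if and only if
\[
d_v=\sum_is_{\sigma_i}+n_v-1+R_v\ ,
\]
which is \eqref{eq:adm}. Finally, any two lifts of a face are related by shifts and renumberings, and these induce exactly the changes which define equivalence of markings.\qed

\end{document}
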